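\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}^{\kappa}}
\newcommand{\W}{\tilde W_s(A,c_*)}
\newcommand{\rate}{(nJ)^{-2s/(2s+1)}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the minimax rate for Fr\'echet means\\ of discretely sampled curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bigot and Gendre showed that a smoothed Fr\'echet mean of $J$ randomly shifted noisy curves, each sampled at $n$ points, recovers a mean pattern of Sobolev regularity $s$ at the rate $n^{-1}+\rate$, provided that $J$ grows no faster than $n^{1/6}$. We give a short and self-contained proof of this theorem and of the accompanying minimax lower bound. The square root of the alignment criterion is a seminorm of the data, so the triangle inequality can replace the analysis of its gradient and Hessian. The argument removes the restriction on $J$ when $s\ge1$, and it improves the term $n^{-1}$ to $n^{-2}$ when $s\ge2$.
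\end{abstract}

\section{Introduction}

\subsection{Fr\'echet means}

Following Fr\'echet \cite{Fre}, a mean of points $y_1,\dots,y_J$ in a metric space is any minimizer of $y\mapsto\sum_j d^2(y,y_j)$. When the points are curves considered up to a time shift, computing such a mean amounts to aligning the curves and then averaging them. With noisy curves the alignment fits part of the noise, and the result is in general inconsistent if only $J$ tends to infinity \cite{DATP,MHP}. Bigot and Charlier \cite{BC} obtained consistency by smoothing the curves first and letting the number $n$ of points per curve grow. Bigot and Gendre \cite{BG} then found a rate of convergence, together with conditions under which it is minimax.

Their theorem is the subject of this paper, and we know of no proof of it other than the original one. Minimax rates have also been obtained in related settings, for instance with a known shift density \cite{BGa} or with band-limited signals and uniform shifts \cite{DFZ}.

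\subsection{Model and objectives}

The observations are
\begin{equation}\label{model}
Y_{\ell,j}=f(t_\ell-\theta_j^*)+\varepsilon_{\ell,j},\qquad t_\ell=\ell/n,\quad 1\le\ell\le n,\quad 1\le j\le J.
\end{equation}
The mean pattern $f$ is real and $1$-periodic. The errors are i.i.d.\ $\mathcal N(0,\sigma^2)$ with known $\sigma^2>0$. The shifts $\theta_j^*$ are i.i.d.\ and independent of the errors. Their unknown density $g$ lies in the set $\GG$ of densities supported in $[-\kappa/2,\kappa/2]$, where $0<\kappa<1/8$. As in \cite{BG}, we take $n=2N$ even, and we suppose that $n\ge8$.

Write $\|\cdot\|$ for the norm of $L^2([0,1])$, $\phi_k(t)=e^{2\pi ikt}$, $c_k(h)=\int_0^1h\overline{\phi_k}$ and $c_k=c_k(f)$. For $s>1/2$ and $A,c_*>0$, the mean pattern is taken in
\[
\W=\Bigl\{f:\ \sum_{k\in\ZZ}(1+|k|^{2s})|c_k|^2\le A^2,\ \ |c_1|\ge c_*\Bigr\}.
\]
Such a function is identified with the sum of its absolutely convergent Fourier series. Let $T_\theta h=h(\cdot-\theta)$. Only the orbit $[f]=\{T_\theta f:\theta\in\RR\}$ is identifiable, so the distance, the risk and the minimax risk are
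\[
d([h],[f])=\inf_\theta\|h-T_\theta f\|,\qquad
\R_g(\hat f,f)=\E\,d^2([\hat f],[f]),\qquad
\R_{n,J}=\inf_{\hat f}\,\sup_{g,f}\R_g(\hat f,f).
\]
Here and below, $\sup_{g,f}$ runs over $g\in\GG$ and $f\in\W$. Our objective is an elementary proof of the following result.

\begin{theo}\label{main}
Let $s>1/2$ and $J\asymp n^\alpha$ with $0<\alpha\le1/6$. Put $r_{n,J}=n^{-1}+\rate$.
\begin{enumerate}
\item[(i)] There is a smoothed Fr\'echet mean $\hat f$ such that $\limsup r_{n,J}^{-1}\sup_{g,f}\R_g(\hat f,f)\le C_0$.
\item[(ii)] If $A>2c_*$, then $\liminf\,(nJ)^{2s/(2s+1)}\R_{n,J}\ge C_1$.
\end{enumerate}
The limits are taken as $\min(n,J)\to\infty$, and $C_0,C_1>0$ depend only on $A$, $s$, $c_*$ and $\sigma^2$.
\end{theo}

Part (i) is announced in \cite[Section 1.3]{BG} for $s>1/2$, and is derived there for $s\ge2$ (Corollary 3.2). Part (ii) is Theorem 4.1 of that paper. The two bounds match when $2\alpha s\le1$.

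\subsection{Main contributions}

The bulk of the original proof concerns the estimation of the shifts. It compares the alignment criterion $M_n$ with its noiseless version $M$, which only gives a quadratic risk of order $n^{-1/2}$. Reaching $n^{-1}$ then takes moment bounds up to order six, a Taylor expansion of $\nabla M_n$, and uniform estimates for four $J\times J$ Hessian terms. The condition $\alpha\le1/6$ comes from these estimates.

We compare $\sqrt{M_n}$ with $\sqrt M$ instead. Both are values of the same seminorm, and $M$ vanishes at the true shifts. The triangle inequality then gives the rate $n^{-1}$ in one line, namely \eqref{key}, whatever the value of $J$. The criterion is never differentiated. Moreover, the alignment errors sum to zero, so they affect the average only at second order. For the estimator of \cite{BG} we obtain, for all $n$ and $J$,
\begin{equation}\label{improved}
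\sup_{g,f}\R_g(\hat f,f)\le C\bigl(n^{-\min(s,2)}+\rate\bigr).
\end{equation}
This contains part (i) for $s\ge1$. The range $1/2<s<1$ is covered by a variant of the estimator, with no new tool. The sampling error, the model selection inequality and the lower bound are all proved here, so no result of \cite{BG} or \cite{BC} is used.

Two statements of \cite{BG} need a correction. First, the estimated shifts must be allowed to range over $[-\kappa,\kappa]$ rather than $[-\kappa/2,\kappa/2]$, since otherwise the estimator can be inconsistent (Section~\ref{sec:constraint}). Second, part (ii) needs $A>2c_*$, since otherwise $\W$ is empty or a single orbit.

Several ingredients are classical. Comparing a least squares criterion at the estimator and at the truth is a standard device, used for phase estimation in \cite[Lemma 4.1]{BBS}. A quadratic lower bound for $M$ appears in \cite[Proposition 4.1]{BC}. Our model selection inequality is a case of the theory of Birg\'e and Massart \cite{BM}. The aliasing estimate and Assouad's method can be found in \cite{Tsy}, and $d$ is bounded from below through the moduli of the Fourier coefficients as in \cite[Section 3.1]{DFZ}.

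\subsection{Organization of the paper}

Section~\ref{sec:means} defines the estimator. Upper and lower bounds are stated in Sections~\ref{sec:upper} and~\ref{sec:lower}, and discussed in Section~\ref{sec:discussion}. The proofs are in the Appendix. Its last two subsections are complements that Theorem~\ref{main} does not need.

\section{Smoothed Fr\'echet means of curves}\label{sec:means}

Let $S_m$ be the space of real trigonometric polynomials of degree at most $m$. It has dimension $2m+1$, and we denote by $\Pi_m$ the orthogonal projection onto it. Each $T_\theta$ is an isometry that commutes with $\Pi_m$ and multiplies $c_k(h)$ by $e^{-2\pi ik\theta}$. For a $J$-tuple of functions $u=(u_j)_j$ and for $\theta\in\RR^J$, put
\[
\|u\|_J^2=\frac1J\sum_{j}\|u_j\|^2,\qquad
Pu=\Bigl(u_j-\frac1J\sum_{j'}u_{j'}\Bigr)_j,\qquad
T_\theta u=(T_{\theta_j}u_j)_j .
\]
The centering map $P$ is an orthogonal projection for $\|\cdot\|_J$.

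The data are split into the halves $Y^{(p)}=(Y_{2q-p,j})_{q\le N,\,j\le J}$, $p\in\{0,1\}$. Fix an integer $1\le k_0<N/2$, let $m_1=\lfloor N/2\rfloor-1$, and define the smoothed curves
\[
x_j=\sum_{|k|\le k_0}\hat c^{(0)}_{k,j}\phi_k,\qquad
y_j=\sum_{|k|\le m_1}\hat c^{(1)}_{k,j}\phi_k,\qquad\text{where }
\hat c^{(p)}_{k,j}=\frac1N\sum_{q=1}^NY_{2q-p,j}\,\overline{\phi_k(t_{2q-p})}.
\]
The estimator is computed in two steps. All minimizers are chosen measurably.

\medskip\noindent(1) \emph{Alignment.} With $\Theta=\{\theta\in[-\kappa,\kappa]^J:\sum_j\theta_j=0\}$, take
\begin{equation}\label{align}
\hat\theta\in\argmin_{\theta\in\Theta}M_n(\theta),\qquad M_n(\theta)=\|PT_{-\theta}x\|_J^2 .
\end{equation}

\noindent(2) \emph{Averaging.} Fix $\eta>1$, and put $v=\sigma^2/(NJ)$ and $X=\frac1J\sum_jT_{-\hat\theta_j}y_j$. Take
\begin{equation}\label{average}
\hat f=\Pi_{\hat m}X,\qquad
\hat m\in\argmin_{1\le m\le m_1}\bigl\{\|X-\Pi_mX\|^2+\eta v(2m+1)\bigr\}.
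\end{equation}

By Parseval's identity, $M_n$ is the criterion of \cite{BG}. Thus $\hat f$ is the estimator of that paper, with the corrected set $\Theta$.

\section{Upper bound on the risk}\label{sec:upper}

From now on, $C$ denotes a constant that depends only on $A$, $s$, $c_*$, $\sigma^2$ and $\eta$, and may change from line to line. Unless otherwise stated, the bounds hold for all $s>1/2$, $J\ge1$, $g\in\GG$ and $f\in\W$.

\subsection{Estimation of the shifts}

Let $\bar\theta=\frac1J\sum_j\theta_j^*$ and $\theta^0_j=\theta_j^*-\bar\theta$, so that $\theta^0\in\Theta$. The alignment errors and their mean square are
\[
\delta_j=\hat\theta_j-\theta_j^0,\qquad \Delta=\frac1J\sum_j\delta_j^2 .
\]
Note that $\sum_j\delta_j=0$.

\begin{theo}\label{th:shift}
We have $(\E\Delta^2)^{1/2}\le Ck_0/n$.
\end{theo}

Theorem~\ref{main} only involves a fixed $k_0$. For growing $k_0$, the following complement implies the bound of \cite[Theorem 3.1]{BG}, again with no dependence on $J$.

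\begin{prop}\label{pr:k0}
If $s>3/2$, then $\E\Delta\le Cn^{-1}(1+k_0^4/n)$.
\end{prop}

\subsection{Estimation of the mean pattern}

The choice of the frequency cut-off is controlled by the following inequality.

\begin{prop}\label{pr:select}
Let $X=\mu+\xi$ in a Euclidean space, with $\mu$ deterministic and $\xi\sim\mathcal N(0,vI)$, $v>0$. Let $\mathcal S$ be a finite family of nonzero linear subspaces, with at most $L$ members of any given dimension. For $\eta>1$, let $(\hat S,\hat u)$ minimize $\|X-u\|^2+\eta v\dim S$ over $S\in\mathcal S$ and $u\in S$. Then, for all $S\in\mathcal S$ and $u\in S$,
\[
\E\|\hat u-u\|^2\le C_\eta\bigl(\|\mu-u\|^2+v\dim S+v\log L\bigr),
\]
where $C_\eta$ depends only on $\eta$.
\end{prop}

\subsection{Convergence rates over Sobolev balls}

Put $\nu=\min(s,2)$.

\begin{theo}\label{th:mean}
With a constant that does not depend on $c_*$,
\[
\R_g(\hat f,f)\le C\bigl(\E\Delta^{\nu}+n^{-2s}+\rate\bigr).
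\]
\end{theo}

Since $\Delta\le1$, this implies \cite[Theorem 3.2]{BG}, which has $\E\Delta$ in place of $\E\Delta^\nu$ and assumes $s>3/2$. Jensen's inequality gives $\E\Delta^\nu\le(\E\Delta^2)^{\nu/2}$, so Theorems~\ref{th:shift} and~\ref{th:mean} yield \eqref{improved}.

\begin{coro}\label{co:rate}
We have $\sup_{g,f}\R_g(\hat f,f)\le C\bigl((k_0/n)^{\nu}+\rate\bigr)$. In particular, if $s\ge1$ and $k_0$ is fixed, the risk is $O(r_{n,J})$ with no condition on $J$.
\end{coro}

For rougher patterns, we align the curves using all the retained frequencies. Let $(\tilde m,\tilde\tau,\tilde f)$ minimize
\begin{equation}\label{joint}
\frac1J\sum_j\|y_j-T_{\tau_j}h\|^2+\eta v(2m+1)
\quad\text{over }1\le m\le m_1,\ \ \tau\in\{t_1,\dots,t_n\}^J,\ \ h\in S_m .
\end{equation}
Then $\tilde f=\frac1J\sum_jT_{-\tilde\tau_j}\Pi_{\tilde m}y_j$. It is the Fr\'echet mean of the smoothed curves $\Pi_{\tilde m}y_j$ when the shifts are restricted to the design points.

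\begin{theo}\label{th:rough}
We have $\sup_{g,f}\R_g(\tilde f,f)\le C\bigl(n^{-1}\log n+\rate\bigr)$.
\end{theo}

If $J=O(n^{1/2})$, then $(nJ)^{2s/(2s+1)}=O(n^{3s/(2s+1)})$. For $s<1$ this exponent is less than $1$, so $n^{-1}\log n=o(\rate)$. Part (i) of Theorem~\ref{main} therefore follows from Corollary~\ref{co:rate} when $s\ge1$ and from Theorem~\ref{th:rough} when $s<1$, say with $k_0=1$ and $\eta=2$.

\section{A lower bound on the risk}\label{sec:lower}

The next result is a nonasymptotic form of part (ii) of Theorem~\ref{main}. We write $\Phi$ for the standard normal distribution function.

\begin{theo}\label{th:lower}
Suppose that $A>2c_*$, and put $a=\min\{\sigma^2,\,(A^2-4c_*^2)/(4\cdot3^{2s+1})\}$. For all $n$ and $J$, every density $g$ and every estimator $\check f$,
\[
\sup_{f\in\W}\R_g(\check f,f)\ge\tfrac12\,\Phi(-1)\,a\,\rate .
\]
\end{theo}

For $s\ge1$ one has $3s/(2s+1)\le\nu$. The upper and lower bounds thus match in the following range, which contains that of Theorem~\ref{main} and does not require $2\alpha s\le1$.

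\begin{coro}
Let $s>1/2$, $A>2c_*$ and $J=O(n^{1/2})$. Then $\R_{n,J}\asymp\rate$. This rate is attained by $\hat f$ with $k_0$ fixed if $s\ge1$, and by $\tilde f$ if $s<1$.
\end{coro}

\section{Discussion}\label{sec:discussion}

In \cite{BG}, the term $n^{-1}$ is interpreted as the cost of estimating the shifts. Corollary~\ref{co:rate} shows that this cost is smaller for smooth patterns. For $s\ge2$ it is at most of order $n^{-2}$, and $\hat f$ is minimax as long as $J=O(n^{1+1/s})$. This agrees with the finding of \cite{MHP} that, in finite dimension, the bias of a Fr\'echet mean is of the order of the noise variance, which here is $\sigma^2/N$ per coefficient. We make no claim about the minimax rate for larger $J$.

The set $\Theta$ serves to ensure that $\theta^0$ is a competitor in \eqref{align} and that the errors do not wrap around the circle. The smaller set used in \cite{BG} need not contain $\theta^0$. In \cite{BC}, the support of $g$ is at most half the size of the constraint interval, as it is here. One can also drop the constraint altogether: Corollary~\ref{co:rate} holds for the unconstrained minimizer of $M_n$ introduced in \cite[Section 2]{BG}, and then for any density $g$. Both points are verified in Section~\ref{sec:constraint}.

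\appendix
\section{Appendix: Proof of the main results}

We first describe the smoothed curves.

\begin{lem}\label{le:sampling}
Let $p\in\{0,1\}$ and $1\le m<N/2$. Then
\[
\sum_{|k|\le m}\hat c^{(p)}_{k,j}\phi_k=\Pi_mT_{\theta_j^*}f+b_j+\xi_j .
\]
Here $b_j\in S_m$ is deterministic given $\theta_j^*$, and $\|b_j\|\le BN^{-s}$ with $B^2=A^2\sum_{l\ne0}(|l|/2)^{-2s}$. The term $\xi_j$ depends only on $(\varepsilon_{2q-p,j})_q$ and has law $\mathcal N(0,\sigma^2N^{-1}I)$ on $S_m$.
\end{lem}

\begin{proof}
The mean of $\phi_l$ over the $N$ points $t_{2q-p}$ has modulus one if $N$ divides $l$, and vanishes otherwise. As $2m<N$, the real trigonometric basis of $S_m$ is therefore orthonormal for the empirical measure of these points. This gives the law of the noise term $\xi_j$. Inserting the Fourier series of $T_{\theta_j^*}f$ in $\hat c^{(p)}_{k,j}$ gives $|c_k(b_j)|\le\sum_{l\ne0}|c_{k+lN}|$. Since $|k+lN|\ge|l|N/2$, the Cauchy--Schwarz inequality yields
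\[
|c_k(b_j)|^2\le\sum_{l\ne0}(|l|N/2)^{-2s}\ \sum_{l\ne0}|k+lN|^{2s}|c_{k+lN}|^2 .
\]
Now sum over $|k|\le m$, noting that the integers $k+lN$ are distinct.
\end{proof}

Throughout the Appendix, we write
\[
F=T_{\bar\theta}f,\qquad \psi_k=\frac1J\sum_je^{2\pi ik\delta_j}.
\]
Thus $F\in[f]$, and the $k$th Fourier coefficient of $T_{\theta_j^*-\hat\theta_j}f=T_{-\delta_j}F$ is $e^{2\pi ik\delta_j}c_k(F)$.

\subsection{Proof of Theorem \ref{th:shift}}

Let $x^*=(\Pi_{k_0}T_{\theta_j^*}f)_j$, $\zeta=x-x^*$ and $M(\theta)=\|PT_{-\theta}x^*\|_J^2$. All the coordinates of $T_{-\theta^0}x^*$ equal $\Pi_{k_0}F$, so $M(\theta^0)=0$. The linear map $PT_{-\theta}$ has norm at most one, so $|\sqrt{M_n(\theta)}-\sqrt{M(\theta)}|\le\|\zeta\|_J$ for every $\theta$. As $\theta^0\in\Theta$,
\begin{equation}\label{key}
\sqrt{M(\hat\theta)}\ \le\ \sqrt{M_n(\hat\theta)}+\|\zeta\|_J\ \le\ \sqrt{M_n(\theta^0)}+\|\zeta\|_J\ \le\ 2\|\zeta\|_J .
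\end{equation}

Next, $|\delta_j-\delta_{j'}|\le3\kappa<1/2$, and $|e^{2\pi it}-1|\ge4|t|$ for $|t|\le1/2$. Since the $\delta_j$ sum to zero,
\begin{equation}\label{chord}
1-|\psi_1|^2=\frac1{2J^2}\sum_{j,j'}\bigl|e^{2\pi i\delta_j}-e^{2\pi i\delta_{j'}}\bigr|^2\ge\frac8{J^2}\sum_{j,j'}(\delta_j-\delta_{j'})^2=16\Delta .
\end{equation}
Using Parseval's identity and keeping only $k=\pm1$, we get
\begin{equation}\label{coercive}
M(\hat\theta)=\sum_{|k|\le k_0}|c_k|^2(1-|\psi_k|^2)\ge32c_*^2\Delta .
\end{equation}
Hence $\Delta\le\|\zeta\|_J^2/(8c_*^2)$. Finally, $\zeta_j=b_j+\xi_j$ by Lemma~\ref{le:sampling}, and a $\chi^2_D$ variable has second moment at most $3D^2$. As $s>1/2$,
\[
\E\|\zeta\|_J^4\le\frac1J\sum_j\E\|\zeta_j\|^4\le8\Bigl(B^4N^{-4s}+\frac{3\sigma^4(2k_0+1)^2}{N^2}\Bigr)\le C\,\frac{k_0^2}{n^2}.\tag*{$\square$}
\]

\subsection{Proof of Proposition \ref{pr:select}}

Choose $\epsilon\in(0,1/2)$ such that $\lambda=1/(1-2\epsilon)<\eta$. For $S'\in\mathcal S$, let $Q_{S'}$ be the orthogonal projection onto $S'+\RR u$. Put $w=\hat u-u$, so that $Q_{\hat S}w=w$. Comparing the criterion at $(\hat S,\hat u)$ and at $(S,u)$ gives
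\[
\|w\|^2\le2\langle\mu-u,w\rangle+2\langle Q_{\hat S}\xi,w\rangle+\eta v(\dim S-\dim\hat S).
\]
The first term on the right is at most $\epsilon\|w\|^2+\epsilon^{-1}\|\mu-u\|^2$. The second is at most $\lambda^{-1}\|w\|^2+\lambda\|Q_{\hat S}\xi\|^2$. Therefore
\[
\epsilon\|w\|^2\le\epsilon^{-1}\|\mu-u\|^2+\eta v\dim S+v\max_{S'\in\mathcal S}Z_{S'},
\qquad Z_{S'}=\lambda\|Q_{S'}\xi\|^2/v-\eta\dim S' .
\]
As $\lambda<\eta$, we can fix $t\in(0,1/(2\lambda))$ so small that $q=e^{-\eta t}(1-2\lambda t)^{-1/2}<1$. The variable $\|Q_{S'}\xi\|^2/v$ is chi-square with at most $\dim S'+1$ degrees of freedom, so $\E e^{tZ_{S'}}\le(1-2\lambda t)^{-1/2}q^{\dim S'}$. By Jensen's inequality,
\[
\E\max_{S'}Z_{S'}\le\frac1t\log\sum_{S'}\E e^{tZ_{S'}}\le\frac1t\log\frac{L}{(1-2\lambda t)^{1/2}(1-q)} .
\]
The numbers $\epsilon,\lambda,t,q$ depend only on $\eta$, and $\dim S\ge1$. The result follows.\hfill$\square$

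\subsection{Proof of Theorem \ref{th:mean}}

Let $m=\min\{m_1,\lfloor(nJ)^{1/(2s+1)}\rfloor\}$. Since $m_1\ge n/10$ and $\|f-\Pi_mf\|\le Am^{-s}$,
\begin{equation}\label{balance}
B^2N^{-2s}+\|f-\Pi_mf\|^2+v(2m+1)\le C\bigl(n^{-2s}+\rate\bigr).
\end{equation}

Condition on $\theta^*$ and $Y^{(0)}$, which fixes $\hat\theta$. The noise terms of the $y_j$ remain independent and isotropic Gaussian, and each $T_{-\hat\theta_j}$ acts orthogonally on $S_{m_1}$. By Lemma~\ref{le:sampling}, $X$ has law $\mathcal N(\mu,vI)$ on $S_{m_1}$, where
\[
\mu=\Pi_{m_1}G+b,\qquad G=\frac1J\sum_jT_{-\delta_j}F,\qquad\|b\|\le BN^{-s}.
\]
We have $c_k(G)=\psi_kc_k(F)$. From $\sum_j\delta_j=0$ and $|e^{it}-1-it|\le t^2/2$, we get
\[
|\psi_k-1|\le2\min(1,\pi^2k^2\Delta)\le2(\pi^2k^2\Delta)^{\nu/2},
\]
where the last step uses $\nu\le2$. As $\nu\le s$, it follows that
\begin{equation}\label{blur}
\|G-F\|^2\le4\pi^{2\nu}\Delta^\nu\sum_k|k|^{2\nu}|c_k|^2\le4\pi^{2\nu}A^2\Delta^\nu .
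\end{equation}

Apply Proposition~\ref{pr:select} with $\mathcal S=\{S_1,\dots,S_{m_1}\}$, $L=1$ and $u=\Pi_mF\in S_m$. By \eqref{average}, we may take $\hat u=\hat f$. Moreover,
\[
\|\mu-u\|\le\|G-F\|+\|f-\Pi_mf\|+BN^{-s},\qquad
d([\hat f],[f])\le\|\hat f-u\|+\|f-\Pi_mf\| .
\]
By \eqref{balance} and \eqref{blur}, the conditional expectation of $d^2([\hat f],[f])$ is at most $C(\Delta^\nu+n^{-2s}+\rate)$. Taking expectations ends the proof.\hfill$\square$

\subsection{Proof of Theorem \ref{th:rough}}

Condition on $\theta^*$. In the Euclidean space $((S_{m_1})^J,\|\cdot\|_J)$, the vector $y$ has law $\mathcal N(\mu,vI)$, with $\mu_j=\Pi_{m_1}T_{\theta_j^*}f+b_j$. Criterion \eqref{joint} is that of Proposition~\ref{pr:select} for the subspaces $\{(T_{\tau_j}h)_j:h\in S_m\}$. They have dimension $2m+1$, and we can take $L=n^J$. Then $v\log L=2\sigma^2n^{-1}\log n$ and $\hat u=(T_{\tilde\tau_j}\tilde f)_j$.

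Take $m$ as in \eqref{balance}. Let $\tau_j$ be a design point within $1/n$ of $\theta_j^*$ modulo $1$, and let $u=(T_{\tau_j}\Pi_mf)_j$. Since $\sin^2t\le|t|$ and $s>1/2$,
\[
\|T_{\theta_j^*}f-T_{\tau_j}f\|^2=4\sum_k|c_k|^2\sin^2\bigl(\pi k(\theta_j^*-\tau_j)\bigr)\le4\pi A^2/n .
\]
Hence $\|\mu-u\|_J\le2A\sqrt{\pi/n}+\|f-\Pi_mf\|+BN^{-s}$. Also, $d([\tilde f],[\Pi_mf])\le\|\hat u_j-u_j\|$ for every $j$, so that
\[
d([\tilde f],[f])\le\|\hat u-u\|_J+\|f-\Pi_mf\| .
\]
Proposition~\ref{pr:select} and \eqref{balance} give the result.\hfill$\square$

\subsection{Proof of Theorem \ref{th:lower}}

Let $D=\lceil(nJ)^{1/(2s+1)}\rceil$ and $\rho^2=a/(nJ)$. For $w=(w_2,\dots,w_{D+1})\in\{0,1\}^D$, define
\[
f_w(t)=2c_*\cos(2\pi t)+2\rho\sum_{k=2}^{D+1}w_k\cos(2\pi kt).
\]
These functions belong to $\W$. Indeed $c_1(f_w)=c_*$, and since $D+1\le3(nJ)^{1/(2s+1)}$,
\[
\sum_k(1+|k|^{2s})|c_k(f_w)|^2\le4c_*^2+4\rho^2(D+1)^{2s+1}\le4c_*^2+4\cdot3^{2s+1}a\le A^2 .
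\]
Shifts preserve the moduli of Fourier coefficients. With $U_k=|c_k(\check f)|$, we thus have
\begin{equation}\label{moduli}
d^2([\check f],[f_w])\ge\sum_{k=2}^{D+1}(U_k-\rho w_k)^2 .
\end{equation}

Let $w$ and $w'$ differ only in that $w_k=0$ and $w'_k=1$. Given $\theta^*$, the data under $f_w$ and $f_{w'}$ have Gaussian densities $p$ and $p'$ on $\RR^{nJ}$, both with covariance $\sigma^2I$. Their means are at Euclidean distance $\gamma\le2\rho\sqrt{nJ}\le2\sigma$, so $\int\min(p,p')=2\Phi(-\gamma/(2\sigma))\ge2\Phi(-1)$. Since $U_k^2+(U_k-\rho)^2\ge\rho^2/2$, and since the law of $\theta^*$ does not depend on $w$,
\[
\E_wU_k^2+\E_{w'}(U_k-\rho)^2\ge\rho^2\Phi(-1).
\]
Take expectations in \eqref{moduli} and average over $w$, pairing the vertices in this way for each $k$. The average risk is at least $D\rho^2\Phi(-1)/2$, and $D\rho^2\ge a\rate$.\hfill$\square$

\medskip
This completes the proof of Theorem~\ref{main}.

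\subsection{Proof of Proposition \ref{pr:k0}}

We use $\|\cdot\|_J$ and $P$ also on $\mathbb C^J$, with products taken coordinatewise. For $|k|\le k_0$, put $z_k=(e^{2\pi ik\delta_j})_j$ and $\omega_k=(c_k(T_{-\theta_j^0}\zeta_j))_j$. Then
\[
M_n(\hat\theta)=\sum_k\|c_k(F)Pz_k+P(z_k\omega_k)\|_J^2,\qquad
M_n(\theta^0)=\sum_k\|P\omega_k\|_J^2,
\]
and $M(\hat\theta)=\sum_k|c_k|^2\|Pz_k\|_J^2$. We have $\|Pz_k\|_J\le\|z_k-1\|_J\le2\pi|k|\sqrt\Delta$. By the Cauchy--Schwarz inequality,
\[
\|P\omega_k\|_J^2-\|P(z_k\omega_k)\|_J^2
=\Bigl|\frac1J\sum_jz_{k,j}\omega_{k,j}\Bigr|^2-\Bigl|\frac1J\sum_j\omega_{k,j}\Bigr|^2
\le2\|z_k-1\|_J\|\omega_k\|_J^2 .
\]
Expanding the squares in $M_n(\hat\theta)\le M_n(\theta^0)$ and using \eqref{coercive}, we obtain
\[
32c_*^2\Delta\le M(\hat\theta)\le4\pi\sqrt\Delta\sum_{|k|\le k_0}|k|\bigl(|c_k|\,\|\omega_k\|_J+\|\omega_k\|_J^2\bigr).
\]
Lemma~\ref{le:sampling} gives $\E\|\omega_k\|_J^4\le Cn^{-2}$, and $\sum_k|k||c_k|\le C$ because $s>3/2$. By Minkowski's inequality, $(\E\Delta)^{1/2}\le C(n^{-1/2}+k_0^2/n)$.\hfill$\square$

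\subsection{The choice of the constraint set}\label{sec:constraint}

\emph{The set of \cite{BG} is too small.} Suppose that $\hat\theta$ is restricted to $\Theta\cap[-\kappa/2,\kappa/2]^J$. Take $g\in\GG$ with mean $\mu_g<0$ and with $\kappa/2$ in its support. By the law of large numbers, almost surely as $J\to\infty$,
\[
\Delta\ge\frac1J\sum_j(\theta_j^*-\bar\theta-\kappa/2)_+^2\longrightarrow\int(\theta-\mu_g-\kappa/2)_+^2\,g(\theta)\,d\theta>0 .
\]
So the shifts are not estimated consistently, and neither is $f(t)=2c_*\cos(2\pi t)$. Indeed, for this $f$ we have $|c_1(\hat f)|=c_*|\psi_1|+O_{\mathbb P}(\sqrt v)$, while \eqref{chord} gives $1-|\psi_1|\ge8\Delta$. Hence $d([\hat f],[f])\ge8c_*\Delta-O_{\mathbb P}(\sqrt v)$.

\medskip\noindent
\emph{No constraint is needed.} Let $g$ be arbitrary, and let $\hat\theta$ minimize $M_n$ over $[-1/2,1/2]^J$, or equivalently over $\RR^J$. Then \eqref{key} holds with $\theta^*$ in place of $\theta^0$. Redefine $\delta_j=\hat\theta_j-\theta_j^*+\tau-l_j$, where $\tau\in\RR$ and $l\in\ZZ^J$ are chosen to minimize $\Delta=\frac1J\sum_j\delta_j^2$, and put $F=T_\tau f$. Minimality in $\tau$ gives $\sum_j\delta_j=0$. Comparing $\tau$ with $\tau-\delta_{j'}$ and averaging over $j'$ gives
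\[
\Delta\le\frac1{J^2}\sum_{j,j'}\dist(\delta_j-\delta_{j'},\ZZ)^2\le\frac{1-|\psi_1|^2}{8}.
\]
This is \eqref{chord} with $8$ in place of $16$. The rest of the proofs of Theorems~\ref{th:shift} and~\ref{th:mean} is unchanged up to this factor, and Corollary~\ref{co:rate} follows.

\begin{thebibliography}{10}

\bibitem{BBS} A.~S. Bandeira, N.~Boumal and A.~Singer (2017). Tightness of the maximum likelihood semidefinite relaxation for angular synchronization. \emph{Math. Program.} \textbf{163}, 145--167. arXiv:1411.3272.

\bibitem{BC} J.~Bigot and B.~Charlier (2011). On the consistency of Fr\'echet means in deformable models for curve and image analysis. \emph{Electron. J. Stat.} \textbf{5}, 1054--1089.

\bibitem{BGa} J.~Bigot and S.~Gadat (2010). A deconvolution approach to estimation of a common shape in a shifted curves model. \emph{Ann. Statist.} \textbf{38}, 2422--2464.

\bibitem{BG} J.~Bigot and X.~Gendre (2013). Minimax properties of Fr\'echet means of discretely sampled curves. \emph{Ann. Statist.} \textbf{41}, 923--956. arXiv:1210.0771.

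\bibitem{BM} L.~Birg\'e and P.~Massart (2001). Gaussian model selection. \emph{J. Eur. Math. Soc.} \textbf{3}, 203--268.

\bibitem{DATP} L.~Devilliers, S.~Allassonni\`ere, A.~Trouv\'e and X.~Pennec (2016). Template estimation in computational anatomy: Fr\'echet means in top and quotient spaces are not consistent. arXiv:1608.03703.

\bibitem{DFZ} Z.~Dou, Z.~Fan and H.~Zhou (2022). Rates of estimation for high-dimensional multi-reference alignment. arXiv:2205.01847.

\bibitem{Fre} M.~Fr\'echet (1948). Les \'el\'ements al\'eatoires de nature quelconque dans un espace distanci\'e. \emph{Ann. Inst. H. Poincar\'e} \textbf{10}, 215--310.

\bibitem{MHP} N.~Miolane, S.~Holmes and X.~Pennec (2017). Template shape estimation: correcting an asymptotic bias. \emph{SIAM J. Imaging Sci.} \textbf{10}, 808--844.

\bibitem{Tsy} A.~B. Tsybakov (2009). \emph{Introduction to Nonparametric Estimation}. Springer, New York.

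\end{thebibliography}

\end{document}
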